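\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\I{\mathbb{I}}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\e{\varepsilon}

\begin{document}

\title{Optimal constants in geometric pluripotential theory on Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Sasaki manifold of dimension $2n+1$, the distance $d_p(u,v)$ between two
potentials is comparable to the $L^p$ norms of $u-v$ against their Monge-Amp\`ere measures.
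This is a theorem of He and Li, extending work of Darvas, and the known constants are
exponential in $n$. We find the optimal constant in $\|u-v\|_{p,u}\leq C d_p(u,v)$ for all
$n$ and all $p\geq 1$. It is the same on every Sasaki manifold, and it equals $n+1$ for
$p=2$. We also determine the best constant for the symmetrized energy $I_p$ up to a factor
$3/2$, and the best constant in the midpoint estimate up to an absolute factor. The
inequalities hold on all compact K\"ahler manifolds too, where they prove the comparison
between $J$ and $d_1$ conjectured by Darvas, George and Smith.
\end{abstract}

\maketitle

\section{Introduction}

A Sasaki manifold carries a K\"ahler structure transverse to its Reeb foliation, and the
search for canonical Sasaki metrics runs parallel to the K\"ahler one \cite{BG}. In both
settings the variational approach rests on the Finsler geometry of the space of potentials
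developed by T. Darvas \cite{D1,D2}. For instance, the existence theorems of Chen-Cheng
\cite{CC} and He \cite{He} for metrics of constant scalar curvature are stated in terms of
the distance $d_1$. This geometry is usable because its distances can be estimated by
explicit integrals. In this paper we study the best constants in those estimates.

Let $(M,\xi,\eta,g)$ be a compact connected Sasaki manifold of dimension $2n+1$, $n\geq1$,
with transverse K\"ahler form $\omega^T$. Let $\cH$ be the space of transverse K\"ahler
potentials, and for $1\leq p<\infty$ let $\cE_p=\cE_p(M,\xi,\omega^T)$ be the finite energy
class. We write $\mu_u$ for the measure $\omega_u^n\wedge\eta$ normalized to have mass one,
and
\[
\|f\|_{p,u}=\Big(\int_M|f|^p\,d\mu_u\Big)^{1/p},\qquad
I_p(u,v)=\|u-v\|_{p,u}+\|u-v\|_{p,v}.
\]
W. He and J. Li carried Darvas' theory over to this setting.

\begin{thm}[{\cite[Theorem 2]{HL}}]\label{HLthm}
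The completion of $(\cH,d_p)$ is the geodesic metric space $(\cE_p,d_p)$. There is
$C=C(n,p)$ such that all $u,v\in\cE_p$ satisfy
\[
C^{-1}I_p(u,v)\leq d_p(u,v)\leq C I_p(u,v),\qquad
d_p\Big(u,\frac{u+v}{2}\Big)\leq C d_p(u,v).
\]
\end{thm}

The proof in \cite{HL} gives constants of order $4^{n/p}$ in the first estimate and
$2^{n/p}$ in the second. In the K\"ahler case the constants that we know of for the first
estimate are also exponential in $n$; the usual one for $p=1$ is $2^{2n+6}$ (see
\cite[Theorem 2.1]{DGS}). For the second estimate with $p=1$, the constant $3(n+1)/2$ was
obtained in \cite{DDL}.

Let $\nu$ be the probability measure $n\theta^{n-1}d\theta$ on $[0,1]$. Define $K_{n,p}$
and $B_{n,p}$ by
\begin{equation}\label{constants}
\frac1{K_{n,p}}=\min_{b\leq1}\|1-\theta+\theta b\|_{L^p(\nu)},\qquad
B_{n,p}=\frac{1}{\|1-\theta\|_{L^p(\nu)}}=\binom{n+p}{n}^{1/p}.
\end{equation}
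We check in the Appendix that
\begin{equation}\label{size}
\begin{gathered}
K_{n,1}=\frac{1}{2^{1/(n+1)}-1},\qquad K_{n,2}=n+1,\\
B_{n,p}\leq K_{n,p}\leq 3B_{n,p},\qquad
1+\frac np\leq B_{n,p}\leq e\Big(1+\frac np\Big).
\end{gathered}
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
For $p\geq1$ and $u,v\in\cE_p$,
\begin{equation}\label{mainineq}
\|u-v\|_{p,u}\leq K_{n,p}\,d_p(u,v).
\end{equation}
On every compact Sasaki manifold of dimension $2n+1$ the constant $K_{n,p}$ is optimal,
even if an additive constant is allowed on the right.
\end{thm}

For the two estimates in the form in which they appear in Theorem \ref{HLthm} we obtain the
following.

\begin{thm}\label{second}
For $p\geq1$ and $u,v\in\cE_p$,
\begin{gather}
d_p(u,v)\leq I_p(u,v)\leq 3B_{n,p}\,d_p(u,v),\label{Ip}\\
d_p\Big(u,\frac{u+v}{2}\Big)\leq 137\max\Big\{1,\sqrt{n/p}\Big\}\,d_p(u,v).\label{mid}
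\end{gather}
In \eqref{Ip} the factor $3$ may be replaced by $2$ if $n=1$, and by $(1+1/n)^n$ if $p=1$.
On the round sphere $S^{2n+1}$, for every $n$ and $p$, the factor $3$ cannot be replaced by
a number less than $2$, nor $137$ by a number less than $1/24$.
\end{thm}

Next let $\I$ be the Monge-Amp\`ere energy and let $J(u)=\int_Mu\,d\mu_0-\I(u)$ be Aubin's
functional.

\begin{thm}\label{Jthm}
If $u\in\cE_1$ and $\I(u)=0$, then
\begin{equation}\label{Jineq}
\frac{2}{n+1}\Big(\frac{n}{n+1}\Big)^nJ(u)\leq d_1(0,u).
\end{equation}
On every compact Sasaki manifold the constant is optimal, even if an additive constant is
allowed.
\end{thm}

The inequalities \eqref{mainineq}--\eqref{Jineq} hold, with the same proofs, on every
compact connected K\"ahler manifold of complex dimension $n$. The optimality statements in
Theorems \ref{main} and \ref{Jthm} hold there whenever the K\"ahler class is rational.

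Inequality \eqref{Jineq} has a history. Its analogue for test configurations is due to
Boucksom-Hisamoto-Jonsson \cite{BHJ}. Darvas-George-Smith \cite{DGS} proved it, up to an
additive constant, for torus invariant potentials on toric manifolds (see also
\cite{BBCD}), and they proved its radial version for geodesic rays. They conjectured that
it holds on all K\"ahler manifolds, and the problem is listed as open in \cite{D4}. We
obtain the conjectured inequality with no additive constant.

Some questions remain. For $n\geq2$ we do not find the exact constant for the sum $I_p$; we
only place it between $2B_{n,p}$ and $3B_{n,p}$. In \eqref{mid} only the order of the
constant is optimal. We also do not know whether the constant in \eqref{Jineq} is optimal
in each individual transcendental K\"ahler class.

The arguments of \cite{BHJ,DGS} use a concavity property of Brunn-Minkowski type for the
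distribution of the velocity of a ray. Their model in convex geometry is Berwald's
inequality \cite{Berwald}, where the constant $B_{n,p}$ already appears. For a geodesic
segment from $u$ to $v$ such concavity fails in general. Our main observation is that a
differential form of it survives on each superlevel set of $v-u$ (Proposition \ref{key}).
We prove this by moving the initial point of the segment to $u+\e\gamma(v-u)$, with
$\gamma$ convex and increasing. It leads to an inequality for arbitrary convex weights
(Theorem \ref{weights}), from which the estimates above are derived. No approximation of
the Reeb field is needed beyond what is already in \cite{HL}.

Section 2 collects the facts that we quote. Section 3 studies velocities of geodesics and
proves the inequality for convex weights. Section 4 proves the estimates in Theorems
\ref{main}--\ref{Jthm}, and Section 5 proves their optimality. The Appendix contains the
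computations in one real variable.

\section{Preliminaries on Sasaki geometry}

We follow the conventions of \cite{HL}; see \cite{BG} for background. The K\"ahler cone is
$X=\R_+\times M$, with radial coordinate $r$, and $\omega^T=\frac12d\eta=dd^c\log r$. On
basic functions $dd^c_B=\sqrt{-1}\p_B\bar\p_B$, and
\[
\cH=\{u\in C^\infty_B(M):\omega_u=\omega^T+dd^c_Bu>0\}.
\]
Since $\int_Md\alpha\wedge\eta=0$ for every basic $(2n-1)$-form $\alpha$, we may integrate
by parts as on a K\"ahler manifold. With $V=\int_M(\omega^T)^n\wedge\eta$ we put
\[
\mu_u=\frac1V\,\omega_u^n\wedge\eta,\qquad
\I(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Mu\,\omega_u^j\wedge(\omega^T)^{n-j}\wedge\eta .
\]
The distance $d_p$ on $\cH$ is the infimum of the lengths
$\int\|\dot\varphi_t\|_{p,\varphi_t}dt$ of smooth paths. We write $x_\pm=\max\{\pm x,0\}$.

A path $\varphi_t$, $0\leq t\leq1$, of continuous basic functions is a \emph{subgeodesic} if
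$\varphi_{\mathrm{Re}\,\zeta}(x)$ is transversally $\omega^T$-plurisubharmonic in
$(x,\zeta)$. Constant paths in $\cH$ are subgeodesics. Convex combinations and time
reversals of subgeodesics are subgeodesics, and so is the sum of a subgeodesic and an
affine function of $t$. A smooth path in $\cH$ is a subgeodesic exactly when
$\ddot\varphi_t\geq|\nabla\dot\varphi_t|^2_{\omega_{\varphi_t}}$.

We use the following facts from \cite{HL}, numbered as in its preprint version.

\begin{enumerate}
\item[(F1)] Any $u,v\in\cH$ are joined by the $C^{1,\bar1}_B$ geodesic $u_t$ of Guan-Zhang
\cite{GZ}. It is $C^1$ and convex in $t$, and $|\dot u_t|\leq\sup|u-v|$. It is the largest
subgeodesic $\varphi_t$ with $\varphi_0\leq u$ and $\varphi_1\leq v$ \cite[Section 4]{HL}.
\item[(F2)] For this geodesic, $d_p(u,v)=\|\dot u_0\|_{p,u}$ \cite[Theorem 3.4]{HL}.
\item[(F3)] For $u,v\in\cH$, the largest transversally $\omega^T$-plurisubharmonic function
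$P(u,v)$ below $u$ and $v$ is continuous \cite[Theorem 3.1]{HL}, and
\[
d_1(u,v)=\I(u)+\I(v)-2\I(P(u,v)).
\]
The energy $\I$ is nondecreasing and $d_1$-continuous on $\cE_1$, and
$\I(u+c)=\I(u)+c$. Along smooth paths in $\cH$ we have
$\frac{d}{dt}\I(\varphi_t)=\int_M\dot\varphi_t\,d\mu_{\varphi_t}$ \cite[Section 6.3]{HL}.
\item[(F4)] Every element of $\cE_p$ is a decreasing limit of elements of $\cH$
\cite[Lemma 3.1]{HL}. The class $\cE_p$ is convex and stable under maxima. If
$u_k,v_k\in\cH$ decrease to $u,v\in\cE_p$, then
\[
d_p(u_k,v_k)\to d_p(u,v),\qquad \|u_k-v_k\|_{p,u_k}\to\|u-v\|_{p,u}.
\]
\end{enumerate}
The first limit in (F4) is the definition of $d_p$ on $\cE_p$. For the second, put
$w=\max\{u,v\}$. The Bedford-Taylor identity \cite[Proposition 3.8]{HL} gives
\[
\|u-v\|_{p,u}^p=\int_M(w-u)^pd\mu_u+\int_M(w-v)^pd\mu_w .
\]
Both terms on the right are continuous along decreasing sequences by
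\cite[Proposition 3.15]{HL}.

On a compact K\"ahler manifold (F1)--(F4) hold with the factor $\eta$ omitted; see
\cite[Chapters 2 and 3]{D2}. Sections 3 and 4 use nothing else about $M$, so they apply to
that case without change.

\section{Velocities of geodesics in the space of transverse K\"ahler potentials}

\subsection{The initial velocity}
For $u,v\in\cH$ let
\[
L_uv:=\dot u_0
\]
be the initial velocity of the geodesic from $u$ to $v$. It is a continuous basic function.
By (F1), if $\varphi_t$ is a subgeodesic of class $C^1$ with $\varphi_0\leq u$ and
$\varphi_1\leq v$, then
\begin{equation}\label{barrier}
L_uv\geq\dot\varphi_0\quad\text{on the set }\{\varphi_0=u\}.
\end{equation}

\begin{lemma}\label{basic}
Let $u,v\in\cH$.
\begin{enumerate}
\item $L_uv$ is nondecreasing in $v$, and it is concave in $u$ at each point of $M$.
Moreover $L_uu=0$, $L_u(v+c)=L_uv+c$ for $c\in\R$, and $-\sup|v-u|\leq L_uv\leq v-u$.
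\item $\int_ML_uv\,d\mu_u=\I(v)-\I(u)$.
\item Let $\psi\in C^\infty_B(M)$ and $w=u+\e\psi$. As $\e\to0$ we have, uniformly on $M$,
\[
L_uw=\e\psi+O(\e^2),\qquad L_wu=-\e\psi+O(\e^2),\qquad L_wv=L_uv+O(\e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For concavity, apply \eqref{barrier} to a convex combination of two geodesics that end
at $v$. The other assertions are immediate from (F1) and \eqref{barrier}.

(2) After adding a constant to $v$ we may assume $v\geq u$. Then $L_uv\geq0$ and
$P(u,v)=u$, so both sides equal $d_1(u,v)$ by (F2) and (F3).

(3) The upper bounds in the first two formulas come from (1). If $C$ is large, then
$u+t\e\psi-C\e^2t(1-t)$ is a subgeodesic for all small $\e$. Applying \eqref{barrier} to
this path and to its reverse gives the lower bounds. Finally, for each $x\in M$ the function
$\e\mapsto L_{u+\e\psi}v(x)$ is concave on a fixed interval around $0$, and it is bounded
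there independently of $x$. Hence it is Lipschitz near $0$, uniformly in $x$.
\end{proof}

The distribution of $L_uv$ under $\mu_u$ is the measure attached to a geodesic by
Berndtsson \cite{Berndtsson}. The next lemma expresses nonpositive curvature. It is an
infinitesimal form of the convexity of distances and actions along pairs of geodesics, known
in the K\"ahler case from \cite{CalC,L1}; see \cite{L2} for related majorization
inequalities. We give a direct proof.

\begin{lemma}\label{contraction}
For $u,v,w\in\cH$ and every convex function $\chi:\R\to\R$,
\[
\int_M\chi(L_wv-L_wu)\,d\mu_w\leq\int_M\chi(L_uv)\,d\mu_u .
\]
\end{lemma}

\begin{proof}
Fix $\e>0$. By (F3), (F4) and Dini's lemma there is $\varphi\in\cH$ with
$P(u,v)-\e\leq\varphi\leq P(u,v)$. Both $L_wu$ and $L_wv$ are at least $L_w\varphi$, so
\[
|L_wv-L_wu|\leq L_wv+L_wu-2L_w\varphi .
\]
By Lemma \ref{basic}(2) and (F3), the integral of the right side against $\mu_w$ is
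\[
\I(u)+\I(v)-2\I(\varphi)\leq d_1(u,v)+2\e .
\]
Letting $\e\to0$ and using (F2), we get the lemma for $\chi(x)=|x|$. Replacing $v$ by
$v-\tau$ gives it for $\chi(x)=|x-\tau|$. For affine $\chi$ it is an equality, by Lemma
\ref{basic}(2). On a compact interval, any convex function is a uniform limit of sums of an
affine function and positive multiples of functions $|x-\tau|$.
\end{proof}

Taking $w=v$, and then exchanging $u$ and $v$, we recover the known identity
\begin{equation}\label{reverse}
\int_M\chi(L_vu)\,d\mu_v=\int_M\chi(-L_uv)\,d\mu_u\qquad(\chi\text{ convex}).
\end{equation}
We also get a first variation formula. For $\chi(x)=x^2$ on a K\"ahler manifold it goes back
to Chen \cite{Chen}.

\begin{lemma}\label{variation}
Let $u,v\in\cH$, $\psi\in C^\infty_B(M)$, $\chi\in C^\infty(\R)$ and $w=u+\e\psi$. As
$\e\to0$,
\[
\int_M\chi(L_wv)\,d\mu_w=\int_M\chi(L_uv)\,d\mu_u-\e\int_M\chi'(L_uv)\,\psi\,d\mu_u+O(\e^2).
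\]
\end{lemma}

\begin{proof}
Since $\chi$ is a difference of smooth convex functions, we may assume that it is convex.
Apply Lemma \ref{contraction} with base point $u$ to the pair $(w,v)$, and use Lemma
\ref{basic}(3):
\begin{align*}
\int_M\chi(L_wv)\,d\mu_w&\geq\int_M\chi(L_uv-L_uw)\,d\mu_u\\
&=\int_M\chi(L_uv)\,d\mu_u-\e\int_M\chi'(L_uv)\,\psi\,d\mu_u+O(\e^2).
\end{align*}
In the same way, with base point $w$ and the pair $(u,v)$,
\[
\int_M\chi(L_uv)\,d\mu_u\geq\int_M\chi(L_wv)\,d\mu_w+\e\int_M\chi'(L_wv)\,\psi\,d\mu_w+O(\e^2).
\]
In the last integral $L_wv=L_uv+O(\e)$ and $d\mu_w=(1+O(\e))d\mu_u$. This gives the opposite
inequality.
\end{proof}

\subsection{An inequality of Brunn-Minkowski type}
For the rest of this section we fix $u,v\in\cH$ and write
\[
f=v-u,\qquad h=L_uv .
\]
We also fix $A>\sup|f|$, so that $-A<h\leq f<A$.

\begin{prop}\label{key}
Let $\Phi:[-A,A]^2\to[0,\infty)$ be continuous and nondecreasing in its first variable. Then
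\begin{equation}\label{keyineq}
\int_M(f-h)\,\Phi(f,h)\,d\mu_u\leq n\int_M\Big(\int_{-A}^h\Phi(f,\tau)\,d\tau\Big)d\mu_u .
\end{equation}
\end{prop}

\begin{proof}
Use a partition of unity in the second variable and smooth in the first. This shows that
$\Phi$ is a uniform limit of finite sums of products $\gamma'(a)\chi'(\tau)$, where $\gamma$
is smooth, convex and nondecreasing, and $\chi$ is smooth and nondecreasing with
$\chi(-A)=0$. For such a product the assertion is
\begin{equation}\label{product}
\int_M(f-h)\,\gamma'(f)\,\chi'(h)\,d\mu_u\leq n\int_M\gamma'(f)\,\chi(h)\,d\mu_u .
\end{equation}

Put $w=u+\e\gamma(f)$, where $\e>0$ is so small that $\e\gamma'(f)<1$. We have
\[
\omega_w=(1-\e\gamma'(f))\,\omega_u+\e\gamma'(f)\,\omega_v+\e\gamma''(f)\,df\wedge d^c_Bf .
\]
The last two terms are nonnegative. Hence $w\in\cH$ and
\begin{equation}\label{measurebound}
\mu_w\geq(1-\e\gamma'(f))^n\mu_u .
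\end{equation}

Next we claim that
\begin{equation}\label{velocitybound}
L_wv\geq h-\e\gamma(f)+\e\gamma'(f)(f-h).
\end{equation}
Fix $x\in M$, and define the constants
\[
s=\e\gamma'(f(x))\in[0,1),\qquad c=\e\gamma(f(x))-sf(x).
\]
Since $\gamma$ is convex, $sf+c\leq\e\gamma(f)$ on $M$, with equality at $x$. Let $u_t$ be
the geodesic from $u$ to $v$, and consider the subgeodesic
\[
\varphi_t=(1-s)u_t+sv+(1-t)c .
\]
It satisfies $\varphi_1=v$ and $\varphi_0=u+sf+c\leq w$, with equality at $x$. By
\eqref{barrier}, $L_wv(x)\geq(1-s)h(x)-c$. This is \eqref{velocitybound} at $x$.

For small $\e$ both sides of \eqref{velocitybound} take values in $[-A,A]$, where $\chi$ is
nonnegative and nondecreasing. So \eqref{measurebound} and \eqref{velocitybound} give
\begin{align*}
\int_M\chi(L_wv)\,d\mu_w&\geq\int_M\chi(h)\,d\mu_u-\e\int_M\chi'(h)\gamma(f)\,d\mu_u\\
&\quad+\e\int_M\gamma'(f)\big((f-h)\chi'(h)-n\chi(h)\big)\,d\mu_u+O(\e^2).
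\end{align*}
By Lemma \ref{variation}, the left side equals the first two terms on the right up to
$O(\e^2)$. Dividing by $\e$ and letting $\e\to0$ proves \eqref{product}.
\end{proof}

\subsection{Convex weights}
For a convex function $\chi:\R\to\R$ define
\[
\Lambda(a,b)=\int_0^1\chi\big((1-\theta)a+\theta b\big)\,d\nu(\theta),\qquad
\chi_*(a)=\inf_{b\leq a}\Lambda(a,b)\in[-\infty,\infty).
\]
Thus $\Lambda(a,b)$ is the mean of $\chi(\ell)$ over an $n$-dimensional cone, where $\ell$ is
the affine function equal to $a$ at the apex and to $b$ on the base. The function $\Lambda$
is convex, and $\chi_*$ is upper semicontinuous. Integrating the $\theta$-derivative of
$\theta^n\chi((1-\theta)a+\theta b)$ over $[0,1]$ gives
\begin{equation}\label{identity}
\chi(b)=\Lambda(a,b)-\frac{a-b}{n}\,\p_b\Lambda(a,b).
\end{equation}
This holds for all $a,b$ if $\chi$ is smooth, and for $a\neq b$ in general.

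\begin{theorem}\label{weights}
For $u,v\in\cH$ and every convex $\chi:\R\to\R$,
\[
\int_M\chi_*(v-u)\,d\mu_u\leq\int_M\chi(L_uv)\,d\mu_u .
\]
\end{theorem}

\begin{proof}
Convolution with an even mollifier increases $\chi$, and hence $\chi_*$. So we may assume
that $\chi$ is smooth. Put
\[
\Phi(a,b)=\big(\p_b\Lambda(a,b)\big)_+
=\Big(\int_0^1\theta\,\chi'\big((1-\theta)a+\theta b\big)\,d\nu\Big)_+ .
\]
This function is continuous and nonnegative. It is nondecreasing in $a$ because $\chi'$ is
nondecreasing. Since $\Lambda$ is convex in $b$, for $-A\leq b\leq a$ we have
\[
\int_{-A}^b\Phi(a,\tau)\,d\tau=\Lambda(a,b)-\min_{-A\leq\tau\leq b}\Lambda(a,\tau)
\leq\Lambda(a,b)-\chi_*(a).
\]
Together with \eqref{identity} and $\p_b\Lambda\leq\Phi$, this gives
\[
\chi(b)\geq\chi_*(a)+\int_{-A}^b\Phi(a,\tau)\,d\tau-\frac{a-b}{n}\,\Phi(a,b).
\]
Put $a=f$ and $b=h$, integrate against $\mu_u$, and apply Proposition \ref{key}.
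\end{proof}

\begin{rmk}
If $\chi$ is even and convex, Jensen's inequality gives $\chi_*(a)\geq\chi(a/K_{n,1})$. Hence
the Orlicz distances $d_\chi$ of \cite[Section 3.3]{HL} satisfy
$\|u-v\|_{\chi,u}\leq K_{n,1}\,d_\chi(u,v)$ on $\cH$, with one constant for all weights.
\end{rmk}

Proposition \ref{key} also gives an estimate that needs no convexity of the weight.

\begin{cor}\label{weak}
For every $t>0$ we have $\mu_u\{|f|>t\}\leq e\,\mu_u\{(2n+1)|h|\geq t\}$.
\end{cor}

\begin{proof}
We may assume $t<A$. Put $t'=t/(2n+1)$. By monotone convergence, \eqref{keyineq} holds for
the function $\Phi(a,\tau)$ that equals $n(t-\tau)^{-n-1}$ when $a>t$ and $|\tau|<t'$, and
vanishes otherwise. Let $S_0=\{f>t,\ |h|<t'\}$ and $S_1=\{f>t,\ h\geq t'\}$. Using
$f-h\geq t-h$ on $S_0$, we get
\[
\int_{S_0}\frac{d\mu_u}{(t-h)^n}\leq
\int_{S_0}\Big(\frac1{(t-h)^n}-\frac1{(t+t')^n}\Big)d\mu_u
+\Big(\frac1{(t-t')^n}-\frac1{(t+t')^n}\Big)\mu_u(S_1).
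\]
Hence $\mu_u(S_0\cup S_1)\leq(1+1/n)^n\mu_u(S_1)$. Since $h\leq f$, the rest of $\{|f|>t\}$
lies in $\{h\leq-t'\}$.
\end{proof}

For the concave weights $\psi$ of \cite{D3}, such as $|x|^p$ with $0<p<1$, this yields
$\int_M\psi(f)\,d\mu_u\leq e(2n+1)\int_M\psi(h)\,d\mu_u$. So the constant $2^{2n+5}$ in
\cite[Theorem 1.3]{D3} can be replaced by $2e(2n+1)$ for smooth potentials.

\section{Estimates in the metric space $(\cE_p,d_p)$}

By (F4) it is enough to prove \eqref{mainineq}, \eqref{Ip} and \eqref{mid} for $u,v\in\cH$.
The same is true of \eqref{Jineq}: approximate $u$ by a decreasing sequence $u_k\in\cH$ and
subtract the constants $\I(u_k)$, which tend to $0$. We keep the notation $f=v-u$ and
$h=L_uv$, and we abbreviate $d_p=d_p(u,v)=\|h\|_{p,u}$.

\subsection{Comparison of distance and energy}

\begin{proof}[Proof of \eqref{mainineq}]
Take $\chi(x)=|x|^p$. For $a>0$, homogeneity and \eqref{constants} give
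$\chi_*(a)=K_{n,p}^{-p}a^p$. For $a\leq0$ we have $\chi_*(a)=|a|^p$. Since $K_{n,p}\geq1$,
Theorem \ref{weights} gives $K_{n,p}^{-p}\|f\|^p_{p,u}\leq d_p^p$.
\end{proof}

Adding \eqref{mainineq} to its mirror image gives $I_p\leq2K_{n,p}d_p$. We do better by using
a weight that is not even.

\begin{proof}[Proof of \eqref{Ip}]
We have $h\leq f$ and $L_vu\leq-f$. By \eqref{reverse},
\[
d_p^p=\int_Mh_+^p\,d\mu_u+\int_M(L_vu)_+^p\,d\mu_v\leq\|f_+\|^p_{p,u}+\|f_-\|^p_{p,v}
\leq I_p(u,v)^p .
\]

For the other inequality, let $\chi(x)=\alpha x_+^p+\beta x_-^p$ and the numbers $c,\sigma$
be those of Lemma \ref{balanced} in the Appendix. Thus $\alpha+\beta=1$,
$\chi_*(a)\geq\sigma|a|^p$, and $\sigma=(1+c)^{-n}B_{n,p}^{-p}$. Theorem \ref{weights} gives
\begin{equation}\label{uneven}
\sigma\|f\|_{p,u}^p\leq\int_M(\alpha h_+^p+\beta h_-^p)\,d\mu_u .
\end{equation}
Applied to the pair $(v,u)$ and combined with \eqref{reverse}, it also gives
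\[
\sigma\|f\|_{p,v}^p\leq\int_M(\alpha h_-^p+\beta h_+^p)\,d\mu_u .
\]
The two right sides add up to $d_p^p$. Therefore
\[
I_p(u,v)\leq2^{1-1/p}\big(\|f\|^p_{p,u}+\|f\|^p_{p,v}\big)^{1/p}
\leq2\Big(\frac{(1+c)^n}{2}\Big)^{1/p}B_{n,p}\,d_p .
\]
By Lemma \ref{balanced}, the factor in front of $B_{n,p}$ is at most $3$. It equals $2$ if
$n=1$, and $(1+1/n)^n$ if $p=1$.
\end{proof}

\begin{proof}[Proof of \eqref{Jineq}]
Use \eqref{uneven} with $p=1$, for which $\sigma=\frac1{n+1}(\frac n{n+1})^n$. Suppose that
$\I(u)=\I(v)$. Then $h$ has mean zero by Lemma \ref{basic}(2), so $h_+$ and $h_-$ both have
integral $d_1/2$. Hence $2\sigma\|u-v\|_{1,u}\leq d_1(u,v)$. Now apply this to the pair
$(0,u)$, and note that $J(u)=\int_Mu\,d\mu_0\leq\|u\|_{1,0}$ when $\I(u)=0$.
\end{proof}

\subsection{The midpoint estimate}
We estimate the speed of the straight segment $w_s=(1-s)u+sv$. Put
\[
H_s=L_{w_s}v-L_{w_s}u .
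\]
By Lemma \ref{contraction},
\begin{equation}\label{Hs}
\|H_s\|_{p,w_s}\leq d_p\qquad(0\leq s\leq1).
\end{equation}

\begin{lemma}\label{twopoint}
If $0\leq t<s\leq1$, then $(s-t)f_+\leq|H_s|+|H_t|$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(1), the function $s\mapsto L_{w_s}v$ is concave and vanishes at $s=1$.
Hence
\[
(1-t)L_{w_s}v\geq(1-s)L_{w_t}v .
\]
By the same lemma, $N_s=-L_{w_s}u-sf$ is nonnegative and convex in $s$, and $N_0=0$. So $N_s$
is nondecreasing in $s$. Therefore
\[
(1-t)H_s-(1-s)H_t\geq(1-t)(N_s+sf)-(1-s)(N_t+tf)\geq(s-t)f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{mid}]
Let $m_j=V^{-1}\omega_u^{n-j}\wedge\omega_v^j\wedge\eta$ and
$b_j(s)=\binom njs^j(1-s)^{n-j}$, so that $\mu_{w_s}=\sum_jb_j(s)m_j$. For smooth
nondecreasing $G$, integration by parts gives
\[
\int_MG(f)\,(dm_{j+1}-dm_j)
=-\frac1V\int_MG'(f)\,df\wedge d^c_Bf\wedge\omega_u^{n-1-j}\wedge\omega_v^j\wedge\eta\leq0 .
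\]
Hence the numbers $A_j=\int_Mf_+^p\,dm_j$ are nonincreasing in $j$. In particular
$\|f_+\|_{p,w_s}\leq\|f_+\|_{p,u}$, and by symmetry $\|f_-\|_{p,w_s}\leq\|f_-\|_{p,v}$.

If $p\geq n$, then \eqref{Ip} and \eqref{size} give
$\|f\|_{p,w_s}\leq I_p(u,v)\leq6e\,d_p$. So $d_p(u,w_{1/2})\leq3e\,d_p$ in this case.

Assume now that $p<n$. Fix $s\in(0,1)$ and put $\delta=\sqrt{ps(1-s)/n}$. We claim that
\begin{equation}\label{speed}
\|f_+\|_{p,w_s}\leq16e\,\delta^{-1}d_p .
\end{equation}

First suppose that $s<p/(n+p)$. As $p/(n+p)<1/2$, we then have $\delta\leq p/(n+p)$. By
\eqref{mainineq} and \eqref{size},
\[
\|f_+\|_{p,w_s}\leq\|f\|_{p,u}\leq3e(1+n/p)\,d_p\leq3e\,\delta^{-1}d_p .
\]

Next suppose that $s\geq p/(n+p)$, which means that $\delta\leq s$. The ratios
$\ell_j=b_j(s-\delta)/b_j(s)$ are nonincreasing in $j$, and
\[
\sum_jb_j(s)\ell_j=1,\qquad
\sum_jb_j(s)\ell_j^2=\Big(1+\frac{\delta^2}{s(1-s)}\Big)^n\leq e^p .
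\]
Let $S=\{j:\ell_j\geq1/2\}$ and $q=\sum_{j\in S}b_j(s)$. By the Cauchy-Schwarz inequality,
$1\leq\frac12+(qe^p)^{1/2}$, so $q\geq e^{-p}/4$. The measure
\[
m=\frac12\sum_{j\in S}b_j(s)\,m_j
\]
is dominated by both $\mu_{w_s}$ and $\mu_{w_{s-\delta}}$. So Lemma \ref{twopoint} and
\eqref{Hs} give
\[
\delta\,\|f_+\|_{L^p(m)}\leq2d_p .
\]
On the other hand, $S$ is an initial segment of $\{0,\dots,n\}$ and the $A_j$ are
nonincreasing. Hence
\[
\int_Mf_+^p\,dm=\frac12\sum_{j\in S}b_j(s)A_j\geq\frac q2\sum_{j=0}^nb_j(s)A_j
\geq\frac{e^{-p}}8\,\|f_+\|^p_{p,w_s}.
\]
The last two displays prove \eqref{speed}.

Exchanging $u$ with $v$ and $s$ with $1-s$ gives the same bound for $f_-$. Consequently
\[
d_p(u,w_{1/2})\leq\int_0^{1/2}\|f\|_{p,w_s}\,ds
\leq32e\sqrt{\frac np}\;d_p\int_0^{1/2}\frac{ds}{\sqrt{s(1-s)}}
=16\pi e\sqrt{\frac np}\;d_p ,
\]
and $16\pi e<137$.
\end{proof}

\section{Optimality of the constants}

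\subsection{Arbitrary Sasaki manifolds}
The cone $X$, with its vertex added, is an affine variety. Its coordinate ring is spanned by
eigenfunctions of the torus generated by $\xi$, and the nonconstant ones have positive weight
for $\xi$; see \cite[Section 2]{CS}. So there is a holomorphic function $F\not\equiv0$ on
$X$ with $r\p_rF=\lambda F$ and $\lambda>0$. The function $\varphi=\lambda^{-1}\log|F|$,
restricted to $M=\{r=1\}$, is basic and bounded above. It tends to $-\infty$ at the set
$D=\{F=0\}\cap M$, which has measure zero. Since $\log r+\varphi$ is pluriharmonic where
$F\neq0$,
\begin{equation}\label{divisor}
dd^c_B\varphi=-\omega^T\quad\text{on }M\setminus D .
\end{equation}
On a K\"ahler manifold with rational K\"ahler class, a function with the same properties is
given by a multiple of $\log|F|$. Here $F$ is a holomorphic section of a line bundle whose
curvature is a multiple of the K\"ahler form. What follows applies to that case as well.

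Choose a smooth convex function $G$ on $\R$ that vanishes on $(-\infty,0]$ and satisfies
$G'<1$ and $G'(x)\to1$ as $x\to\infty$. Fix $b<1$, and for real $k\geq0$ put
\[
v_k=G\big(\varphi+(1-b)k\big)+bk,\qquad \theta_k=1-G'\big(\varphi+(1-b)k\big)\in(0,1].
\]
These functions are smooth, as they are constant near $D$. By \eqref{divisor},
\[
\omega_{v_k}=\theta_k\,\omega^T-d\theta_k\wedge d^c_B\varphi\geq\theta_k\,\omega^T>0,
\qquad \p_kv_k=1-\theta_k+\theta_kb .
\]

\begin{lemma}\label{cone}
As $k\to\infty$, we have $v_k/k\to1$ in $L^p(\mu_0)$, and
\[
\frac{\I(v_k)}k\to\frac{1+nb}{n+1},\qquad
\limsup_{k\to\infty}\frac{d_p(0,v_k)}k\leq\|1-\theta+\theta b\|_{L^p(\nu)} .
\]
\end{lemma}

\begin{proof}
The functions $v_k/k$, $k\geq1$, are uniformly bounded and tend to $1$ off $D$. This gives
the first assertion. Let $\psi$ be continuous on $[0,1]$, and put
$\Psi(x)=\int_x^1\psi\,d\nu$. Then
\[
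\psi(\theta_k)\,\omega_{v_k}^n=\psi(\theta_k)\theta_k^n\,(\omega^T)^n
+d\Psi(\theta_k)\wedge d^c_B\varphi\wedge(\omega^T)^{n-1}.
\]
Since $\Psi(\theta_k)$ vanishes near $D$, we may integrate by parts and use \eqref{divisor}.
As $\theta_k\to0$ off $D$, we obtain
\[
\int_M\psi(\theta_k)\,d\mu_{v_k}
=\int_M\big(\psi(\theta_k)\theta_k^n+\Psi(\theta_k)\big)\,d\mu_0
\longrightarrow\Psi(0)=\int_0^1\psi\,d\nu .
\]
Hence $\frac{d}{dk}\I(v_k)\to\int(1-\theta+\theta b)\,d\nu=\frac{1+nb}{n+1}$, and the speed
$\|\p_kv_k\|_{p,v_k}$ tends to $\|1-\theta+\theta b\|_{L^p(\nu)}$. Integrating in $k$
finishes the proof.
\end{proof}

\begin{proof}[Optimality in Theorems \ref{main} and \ref{Jthm}]
Let $b$ be the minimizer in \eqref{constants}; note that $b<1$. By Lemma \ref{cone},
\[
\|v_k\|_{p,0}=k+o(k),\qquad d_p(0,v_k)\leq k/K_{n,p}+o(k).
\]
So $K_{n,p}$ cannot be decreased, whatever additive constant is allowed.

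For Theorem \ref{Jthm} take $b=-1/n$. Then $\I(v_k)=o(k)$, and $u_k=v_k-\I(v_k)$ satisfies
$\I(u_k)=0$ and $J(u_k)=k+o(k)$. Moreover
\[
\limsup_{k\to\infty}\frac{d_1(0,u_k)}k\leq\int_0^1\Big|1-\frac{n+1}n\theta\Big|\,d\nu
=\frac2{n+1}\Big(\frac n{n+1}\Big)^n .\qedhere
\]
\end{proof}

\subsection{The round sphere}
Let $M=S^{2n+1}\subset\C^{n+1}$, and regard basic functions as homogeneous functions of
degree zero. For $w\in\cH$ invariant under the diagonal torus, the moment map
\[
y_i(w)=\frac{\p(\log|z|+w)}{\p\log|z_i|},\qquad 0\leq i\leq n,
\]
pushes $\mu_w$ forward to the uniform probability measure on the simplex
$\{y_i\geq0,\ \sum y_i=1\}$. We write $\Pr$ for this measure and $\|\cdot\|_p$ for its $L^p$
norm.

Fix $a\in[-1,1]^{n+1}$, and on the unit sphere put
\[
v_k=\frac12\log\sum_ie^{2ka_i}|z_i|^2\in\cH,\qquad k\geq0 .
\]
Then $|v_k|\leq k$ and $y_i(v_k)=e^{2ka_i-2v_k}|z_i|^2$. Also
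$\p_kv_k=\sum_ia_iy_i(v_k)$, so
\begin{equation}\label{toric}
d_p(0,v_k)\leq k\,\Big\|\sum_ia_iy_i\Big\|_p .
\end{equation}

\begin{proof}[The lower bounds in Theorem \ref{second}]
First take $a=(1,0,\dots,0,-1)$. For $0\leq t<1$, the homothety with ratio $1-t$ centered at
the vertex $y_0=1$ maps $\{y_0>y_n\}$ onto $\{y_0-y_n>t\}$. By symmetry it follows that
$\Pr(|y_0-y_n|>t)=(1-t)^n$. So $|y_0-y_n|$ has the law of $1-\theta$ under $\nu$, and
\eqref{toric} gives $d_p(0,v_k)\leq k/B_{n,p}$.

On the other hand, $v_k/k\to1$ almost everywhere, so $\|v_k\|_{p,0}=k+o(k)$. On the set
$\{y_n(v_k)\geq\e\}$, whose $\mu_{v_k}$-measure is $(1-\e)^n$, we have
$v_k\leq-k-\frac12\log\e$. So $\|v_k\|_{p,v_k}=k+o(k)$ too. Thus $I_p(0,v_k)=2k+o(k)$, and no
constant smaller than $2B_{n,p}$ is admissible in \eqref{Ip}.

Now let $C$ be the best constant in $d_p(u,\frac{u+v}2)\leq Cd_p(u,v)$ on the sphere. Taking
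$v=u+1$ shows that $C\geq1/2$. Put $l=\lceil(n+1)/2\rceil$. Take $a_i=1$ for $i<l$ and
$a_i=-1$ for $i\geq l$, and let $Y=y_0+\dots+y_{l-1}$. By \eqref{toric},
\[
d_p(0,v_k)\leq k\,\|2Y-1\|_p .
\]
For $0\leq s\leq1$ we have $Y(sv_k)=(1-s)Y(0)+sY(v_k)$. Where $Y(sv_k)\geq s+\e$, it follows
that $\sum_{i<l}|z_i|^2=Y(0)\geq\e$, and hence $v_k\geq k+\frac12\log\e$. Since $v_k\geq-k$
everywhere,
\[
\liminf_{k\to\infty}\frac1k\int_Mv_k\,d\mu_{sv_k}\geq2\Pr(Y>s)-1 .
\]
By (F2) and Lemma \ref{basic}(2), $d_p(0,v_k/2)\geq\I(v_k/2)$. By (F3),
$\I(v_k/2)=\int_0^{1/2}\int_Mv_k\,d\mu_{sv_k}\,ds$. So Fatou's lemma gives
\[
\liminf_{k\to\infty}\frac{d_p(0,v_k/2)}k\geq\int_0^{1/2}\big(2\Pr(Y>s)-1\big)\,ds
\geq\frac12-\|2Y-1\|_p .
\]
Therefore $C+1\geq(2\|2Y-1\|_p)^{-1}$.

Finally, $Y$ has the law of the $l$-th smallest of $n$ independent uniform points in $[0,1]$,
and $l-1\leq n/2\leq l$. Hoeffding's inequality gives $\Pr(|2Y-1|>t)\leq2e^{-nt^2/2}$. Using
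$\Gamma(x+1)\leq(x+1)^x$, we get
\[
\|2Y-1\|_p\leq\Big(2\,(2/n)^{p/2}\,\Gamma(p/2+1)\Big)^{1/p}
\leq2\sqrt{\frac{p+2}n}\leq4\sqrt{\frac pn}.
\]
Hence $3C\geq C+1\geq\frac18\sqrt{n/p}$, and so $C\geq\frac1{24}\max\{1,\sqrt{n/p}\}$.
\end{proof}

This completes the proofs of Theorems \ref{main}, \ref{second} and \ref{Jthm}.

\section{Appendix}

\subsection{The balanced weight}

\begin{lemma}\label{balanced}
Let $n\geq1$ and $p\geq1$. There are $c\in(0,1]$ and $\alpha,\beta>0$ with $\alpha+\beta=1$
such that the weight $\chi(x)=\alpha x_+^p+\beta x_-^p$ satisfies
\[
\chi_*(a)\geq\sigma|a|^p\quad(a\in\R),\qquad\text{where }\sigma=(1+c)^{-n}B_{n,p}^{-p}.
\]
Moreover $(1+c)^n\leq2(3/2)^p$. If $n=1$ then $c=1$, and if $p=1$ then $c=1/n$.
\end{lemma}

\begin{proof}
For $t\geq-1$ let $Q_\pm(t)=\int_0^1(1-(1+t)\theta)_\pm^p\,d\nu$. These functions are convex.
For $t\geq0$, the substitution $y=(1+t)\theta$ gives
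\begin{align*}
Q_+(t)&=(1+t)^{-n}\int_0^1(1-y)^p\,ny^{n-1}dy=(1+t)^{-n}B_{n,p}^{-p},\\
Q_-(t)&=(1+t)^{-n}\int_1^{1+t}(y-1)^p\,ny^{n-1}dy .
\end{align*}
On $(0,\infty)$ both are $C^1$, with $Q_+'<0<Q_-'$. Also $Q_-(0)=0$ and $Q_-(1)\geq Q_+(1)$,
with equality if $n=1$. So there is a unique $c\in(0,1]$ with $Q_+(c)=Q_-(c)$, and the common
value is $\sigma$. If $n=1$ then $c=1$. If $p=1$, the equation says that $1-(1+c)\theta$ has
mean zero, so $c=1/n$.

Choose $\alpha,\beta>0$ with $\alpha+\beta=1$ and $\alpha Q_+'(c)+\beta Q_-'(c)=0$. The
convex function $\Lambda(1,-t)=\alpha Q_+(t)+\beta Q_-(t)$ then attains its minimum $\sigma$
at $t=c$. Hence $\chi_*(a)=\sigma a^p$ for $a>0$. For $a\leq0$ we have
$\chi_*(a)=\beta|a|^p$. Identity \eqref{identity} at $(a,b)=(1,-c)$ reads $\beta c^p=\sigma$,
so $\beta\geq\sigma$.

It remains to bound $c$. Put $T=\log2+p\log\frac32$. It suffices to show that
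$Q_-(t)\geq Q_+(t)$ when $(1+t)^n=e^T$. Substitute $y=e^{x/n}$ in $Q_-$ and $y=e^{-x/n}$ in
$Q_+$, and use $1-e^{-x/n}\leq x/n\leq e^{x/n}-1$. We are reduced to proving
\begin{equation}\label{gamma}
\int_0^Tx^pe^x\,dx\geq\Gamma(p+1).
\end{equation}
Since $(x^{p+1}e^x)'=(p+1+x)x^pe^x$, the left side is at least $T^{p+1}e^T/(p+1+T)$. The
function $p\log\frac{p+1}2-\log\Gamma(p+1)$ vanishes at $p=0$ and $p=1$. It is convex, as its
second derivative is $\frac1{p+1}-\sum_{k\geq2}(p+k)^{-2}>0$. So
$\Gamma(p+1)\leq(\frac{p+1}2)^p$ for $p\geq1$. Thus \eqref{gamma} follows from
\[
(3z)^p\,\frac{2z}{1+z}\geq1,\qquad\text{where }z=\frac T{p+1}=\log\frac32+\frac{\log(4/3)}{p+1}.
\]
If $1\leq p\leq2$, then $z>1/2$ and the left side is at least $\frac32\cdot\frac23=1$. If
$2\leq p\leq3$, then $z>0.45$ and it is at least $1.35^2\cdot0.62>1$. If $p\geq3$, then
$z>0.405$ and it is at least $1.215^3\cdot0.576>1$.
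\end{proof}

\subsection{Proof of \eqref{size}}
For $\chi(x)=|x|^p$, identity \eqref{identity} shows that the minimizer $b$ in
\eqref{constants} satisfies $|b|=1/K_{n,p}$. For $p=1$ the minimizer is determined by
$\int\theta\,\mathrm{sgn}(1-(1-b)\theta)\,d\nu=0$, that is, $(1-b)^{n+1}=2$. For $p=2$ it is
determined by $(1-b)\frac n{n+2}=\frac n{n+1}$, that is, $b=-\frac1{n+1}$. This gives the
values of $K_{n,1}$ and $K_{n,2}$.

Taking $b=0$ in \eqref{constants} shows that $K_{n,p}\geq B_{n,p}$. The weight in Lemma
\ref{balanced} is at most $|x|^p$, so
\[
K_{n,p}^{-p}\geq\sigma\geq\tfrac12(2/3)^pB_{n,p}^{-p}\geq(3B_{n,p})^{-p}.
\]

Bernoulli's inequality gives $(1-\frac1{p+i})^p\geq\frac i{p+i}$. Hence
\[
B_{n,p}^p=\prod_{i=1}^n\frac{p+i}i\geq\prod_{i=1}^n\Big(\frac{p+i}{p+i-1}\Big)^p
=\Big(1+\frac np\Big)^p .
\]
Finally, with $x=p/(n+p)$,
\[
B_{n,p}^{-p}\geq x^p\,\nu\{1-\theta\geq x\}=x^p(1+p/n)^{-n}\geq(x/e)^p .
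\]
So $B_{n,p}\leq e(1+n/p)$.\qed

\end{document}
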